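\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{define}[theo]{Definition}
\newtheorem{techalg}{Algorithm}[theo]
\newtheorem{techclm}[techalg]{Claim}
\newenvironment{techproof}{\noindent{\sf Proof:~~}}{\hfill$\Box$\medskip}

\newcommand{\D}{{\cal D}}
\newcommand{\e}{\epsilon}
\newcommand{\poly}{{\rm poly}}
\newcommand{\Exp}{{\rm E}}
\newcommand{\KL}{{\rm KL}}
\newcommand{\tildeO}{{\widetilde{O}}}
\newcommand{\ceil}[1]{{\lceil{#1}\rceil}}
\newcommand{\oq}{{\overline{q}}}

\title{{\large\bf A Short Proof that Bipartiteness is Testable\\
in the Augmented VDF Bounded-Degree Graph Model}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{titlepage}
\maketitle

\begin{abstract}
Goldreich ({\em arXiv}, 2019) proved that Bipartiteness of bounded-degree
graphs has a one-sided error tester even when distances are measured by an
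unknown vertex distribution $\D$, provided that the tester can both sample
and evaluate $\D$. The expected running time is
$\tildeO({\sqrt n})\cdot\poly(1/\e)$, where $n$ is the effective support size
of $\D$. His proof is a reduction to the intricate analysis of the
Goldreich--Ron tester.

We give a short and self-contained proof of this theorem, which relies neither
on that analysis nor on its recent replacements. Rather than constructing a
good 2-coloring out of random walks, we {\em fix an optimal 2-coloring and use
the fact that the walks cannot improve it}. Together with a three-line entropy
computation, this shows that walks starting at the violated edges have
ambiguous parity. The argument applies directly to weighted graphs, and it
involves no graph decomposition, no spectral estimate, and no semidefinite
program.
\end{abstract}

\thispagestyle{empty}
\vfill
\footnotesize\tableofcontents\normalsize
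\vfill
\end{titlepage}

\section{Introduction}
A property tester inspects a small part of a large object, and has to tell
objects that have a given property from objects that are far from having it.
Bipartiteness of bounded-degree graphs is one of the best known examples.
Goldreich and Ron showed that, for $n$-vertex graphs, it can be tested by
$\tildeO({\sqrt n})$ short random walks~\cite{GR2}, and that
$\Omega({\sqrt n})$ queries are needed~\cite{GR}. Their tester is very simple:
it looks for two walks that share both endpoints and have lengths of different
parity. The difficulty lies in proving that such walks are found also in
graphs that are not expanders.

In the vertex-distribution-free (VDF) model~\cite{G:vdf}, an unknown
distribution $\D$ takes the place of the uniform one, both as the source of
random vertices and in the definition of distance. Goldreich~\cite{G:aug}
extended the result of~\cite{GR2} to a version of this model in which $\D$ can
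also be evaluated. In this work we prove his theorem from scratch.

\subsection{The augmented vertex-distribution-free model}
Throughout, the degree bound $d$ is a constant. A graph $G=(V,E)$ is accessed
through an incidence function $g:V\times[d]\to V\cup\{\bot\}$, where
$g(v,1),\ldots,g(v,d)$ lists the neighbors of $v$ and is padded at the end by
$\bot$'s. Given a distribution $\D$ on $V$, we call $G$ {\sf $\e$-far from
being bipartite} if every incidence function $g'$ of a bipartite graph on $V$
satisfies $\Pr_{v\gets\D,\,i\in[d]}[g(v,i)\neq g'(v,i)]>\e$.

\begin{define}{\em(augmented VDF testers~\cite{G:aug}):}\label{model:def}
An {\sf augmented VDF tester} for Bipartiteness is a randomized algorithm that
gets $\e\in(0,1)$, and may query $g$, draw samples from $\D$, and ask for the
value $\D(v)$ of any vertex $v$. For all $G$ and $\D$, it must accept with
probability at least $2/3$ if $G$ is bipartite, and reject with probability at
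least $2/3$ if $G$ is $\e$-far from being bipartite. It has {\sf one-sided
error} if it accepts bipartite graphs with probability~$1$.
\end{define}
The tester is told nothing about $\D$ in advance. We charge one time unit for
an oracle call, for an operation on vertex names or on probabilities, and for
tossing a coin of a given bias. Complexity is measured in terms of the
following parameter.

\begin{define}{\em(effective support size):}
The {\sf minimal $\eta$-effective support size} of $\D$ is the least $n$ such
that $\D$ is within total variation distance $\eta$ of a distribution that is
supported on at most $n$ elements.
\end{define}

\subsection{Our results}
We give a new proof of the main result of~\cite[Thm.~1.4]{G:aug}, with an
explicit bound on the running time.

\begin{theo}{\em(Bipartiteness in the augmented VDF model):}\label{main:thm}
Bipartiteness has an augmented VDF tester of one-sided error whose expected
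running time is
$$O\!\left(\e^{-3.5}\cdot{\sqrt n}\cdot\log(2n/\e)\right)
  \;=\;\tildeO({\sqrt n})\cdot\poly(1/\e),$$
where $n$ is the minimal $\e/5$-effective support size of $\D$.
\end{theo}
When $\D$ is uniform, this is the theorem of~\cite{GR2}, so the proof covers
the standard model as well. No result on property testing, graph partitioning
or Max-Cut is assumed. Beyond elementary probability, we use only the
inequalities of Pinsker and Hoeffding, which are stated where they are applied.

\subsection{Techniques}
As in~\cite{G:aug}, we discard the probability mass of very light vertices,
give each edge the sum of the remaining masses of its endpoints, and walk at
random according to these weights. Our walks stop at a geometrically
distributed time. Let $x_v(z)$ be the probability that a walk from $v$ stops at
$z$ after an even number of steps, minus the probability that it stops at $z$
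after an odd number of steps. If $\|x_v\|_1\leq1/2$, then, by the birthday
paradox, walks from $v$ reveal an odd cycle. So the task is to show that a
graph that is far from being bipartite has many such vertices $v$. This follows
from two observations.

\paragraph{Adjacent vertices have almost opposite vectors.}
Unless it stops at once, a walk from $u$ is a walk from a random neighbor $v$
of $u$ with the parity flipped. Comparing entropies shows that $\|x_u+x_v\|_1$
is small for a typical edge $\{u,v\}$, in every graph, as soon as the expected
length of the walks is a large multiple of the logarithm of the number of
vertices.

\paragraph{An optimal coloring cannot be improved.}
Fix a 2-coloring that minimizes the weight of the violated edges. Any real
function $h$ on the vertices suggests a change: recolor $v$ by the sign of
$h(v)$ whenever $|h(v)|$ exceeds a threshold. No threshold yields a better
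coloring. It follows that the weighted sum of $\max(|h(u)|,|h(v)|)$ over the
{\em violated}\/ edges is at most the weighted sum of $|h(u)+h(v)|$ over
{\em all}\/ edges.

\medskip\noindent
We apply the second observation to $h(v)=x_v(z)$ and sum over $z$. By the first
observation, $\|x_v\|_1$ is small at typical endpoints of violated edges. When
the graph is far from being bipartite, these endpoints carry probability mass
$\Omega(\e)$, and we are done.

\subsection{Discussion}
\paragraph{Earlier proofs.}
The proof in~\cite{G:aug} turns weights into parallel edges, balances the
degrees by splitting vertices into clouds (following~\cite{KKR}), and then
invokes~\cite{GR2}, where the graph is decomposed into pieces with suitable
mixing properties.

Two recent works offer alternatives to this decomposition, for unweighted
graphs. The closest one, and the simplest analysis of the tester that we know
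of, is due to Fei and Rubinfeld~\cite{FR}. They form a solution to the Max-Cut
semidefinite program out of square roots of walk densities, bound its value in
two further steps (one dealing with parity and one with mixing), and appeal to
the rounding theorem of Goemans and Williamson~\cite{GW}. The other is the
soundness proof of Yoshida's tolerant tester~\cite{Y1}, which also uses
geometrically stopped walks. It removes almost consistent pieces one at a time,
proves a Cheeger-type contraction for the chain induced on the remaining
vertices, and returns to the original walk by Kac's formula.

In all these proofs, local information has to be assembled into one global
coloring, either by repeated removal or by rounding. In ours, the coloring is
fixed in advance and the local inequalities are simply added up. The whole
graph-theoretic argument consists of Claims~\ref{entropy:clm}
and~\ref{optimal:clm} and Eq.~\eqref{chain:eq}.

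\paragraph{Sources of the ingredients.}
The search for walks of conflicting parity is from~\cite{GR2}. The edge
weights, the trimming, and the doubling search for a threshold are
from~\cite{G:aug}. Differences between even and odd endpoint distributions were
used for expanders in~\cite{PY}. Bounding the distance between walks from
adjacent vertices by an entropy difference is a known method (see,
e.g.,~\cite{BDKY}). Yoshida~\cite{Y2} applies it to the endpoints of
geometrically stopped walks, and follows it by a randomized labeling of the
vertices; Claim~\ref{entropy:clm} is a bound of this kind for the pair
(endpoint, parity). The two-sided thresholds in Claim~\ref{optimal:clm} are
Trevisan's~\cite{T}, and integrating over them is the co-area argument for
signed graphs (cf.~\cite[Lem.~4.3]{LLPP}). Our contribution is to run that
argument against a single optimal coloring, for all endpoints $z$ at once,
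which makes both decomposition and rounding unnecessary.

\section{The Bipartiteness Tester}
For $\rho>0$, call a vertex $v$ {\sf heavy} if $\D(v)\geq\rho$ and {\sf light}
otherwise, and let $\lambda(\rho)$ be the total probability of the light
vertices. We first assume that the tester is handed a threshold $\rho$ for
which $\lambda(\rho)$ is small. In Section~\ref{threshold:sec} it will find
such a threshold on its own.

\begin{theo}{\em(a tester that is given a threshold):}\label{core:thm}
There is an algorithm that, given $\e\in(0,1)$, $\rho\in(0,1/2]$ and the
oracles of Definition~\ref{model:def}, runs in expected time
$O(\e^{-3}\rho^{-1/2}\log(1/\rho))$ and satisfies the following.
\begin{enumerate}
\item If $G$ is bipartite, then it accepts with probability~$1$.
\item If $G$ is $\e$-far from being bipartite and $\lambda(\rho)\leq\e/2$,
then it rejects with probability at least $0.86$.
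\end{enumerate}
\end{theo}

\subsection{Proof of Theorem \protect\ref{core:thm}}
Let $\D_\rho(v)=\D(v)$ if $v$ is heavy, and $\D_\rho(v)=0$ otherwise. Let $E'$
be the set of edges that have a heavy endpoint, and $V'$ be the set of
endpoints of these edges. Each $\{u,v\}\in E'$ gets the positive weight
$w(u,v)=\D_\rho(u)+\D_\rho(v)$, and $w(F)$ denotes the total weight of a set
$F\subseteq E'$. Since degrees are at most $d$ and at most $1/\rho$ vertices
are heavy, we have
$$w(E')\leq d\qquad\mbox{and}\qquad |V'|\leq N,
  \quad\mbox{where $N=(d+1)/\rho$.}$$

\paragraph{The tester.}
Let $\ell=\ceil{512\,\e^{-2}\ln(2N)}$. A {\sf walk} in $(V',E')$ proceeds as
follows. Before each step, including the first, it stops with probability
$1/(\ell+1)$. Otherwise, it crosses an edge of $E'$ that is incident to the
current vertex, chosen with probability proportional to its weight. The
{\sf outcome} of the walk is the pair $(z,b)\in V'\times\{0,1\}$, where $z$ is
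its last vertex and $b$ is the parity of its length. Two walks from the same
vertex {\sf conflict} if their outcomes are $(z,0)$ and $(z,1)$ for some $z$.

\begin{techalg}{\em(testing with threshold $\rho$):}\label{core:alg}
Repeat the following trial $\ceil{160/\e}$ times. Draw $s\gets\D$; if
$s\in V'$, then take $\ceil{40{\sqrt N}}$ independent walks from $s$, and
reject if two of them conflict. If no trial rejects, then accept.
\end{techalg}
A step (or a test of membership in $V'$) costs $O(d)$ queries, a walk makes
$\ell$ steps in expectation, and conflicts are found by sorting the outcomes.
This gives the claimed running time. Two conflicting walks form a closed walk
of odd length in $G$, so a bipartite graph is never rejected. It remains to
prove Item~2.

\paragraph{Three claims.}
For $v\in V'$, let $q_v$ be the distribution of the outcome of a walk from $v$,
and define $x_v:V'\to\mathbb{R}$ by
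$$x_v(z)=q_v(z,0)-q_v(z,1).$$

\begin{techclm}{\em(short vectors yield conflicts):}\label{birthday:clm}
If $\|x_s\|_1\leq1/2$, then a trial that starts at $s$ rejects with probability
at least $1/10$.
\end{techclm}
\begin{techproof}
Let $r(z)=\min(q_s(z,0),q_s(z,1))$, so that
$\sum_z r(z)=(1-\|x_s\|_1)/2\geq1/4$. Let $m=4{\sqrt N}$ and
$y_z=\min(1,m\cdot r(z))$. Then $\sum_z y_z^2\geq1$: either some $y_z$
equals~$1$, or else $\sum_z y_z\geq{\sqrt N}$ and Cauchy--Schwarz applies.

Suppose first that the number of walks is a Poisson variable with mean $m$.
Then the numbers of occurrences of the various outcomes $(z,b)$ are independent
Poisson variables with means $m\cdot q_s(z,b)$. In particular, $(z,b)$ occurs
with probability at least $1-e^{-y_z}\geq y_z/2$. Hence there is a conflict
with probability at least $1-\prod_z(1-y_z^2/4)\geq1-e^{-1/4}>1/5$. By Markov's
inequality, the number of walks exceeds $10m$ with probability at most $1/10$.
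So $\ceil{10m}$ walks contain a conflict with probability at least $1/5-1/10$.
\end{techproof}

For distributions $p,p'$ on a finite set, where the support of $p'$ contains
that of $p$, let $H(p)=\sum_y p(y)\ln(1/p(y))$ and
$\KL(p\|p')=\sum_y p(y)\ln(p(y)/p'(y))$. Recall that $H(p)$ is at most the
logarithm of the size of the set, and that Pinsker's inequality asserts
$\|p-p'\|_1^2\leq2\cdot\KL(p\|p')$ (see~\cite{CT}).

\begin{techclm}{\em(adjacent vertices have almost opposite vectors):}
\label{entropy:clm}
$$\sum_{\{u,v\}\in E'}w(u,v)\cdot\|x_u+x_v\|_1\;\leq\;\frac{\e}{16}\cdot w(E').$$
\end{techclm}
\begin{techproof}
Assume that $E'\neq\emptyset$. Select an edge with probability proportional to
its weight, and orient it at random as $(u,v)$. Then $u$ and $v$ are
identically distributed, and, given $u$, the vertex $v$ is distributed as one
step from $u$. Let $\oq_v(z,b)=q_v(z,1-b)$, and note that $H(\oq_v)=H(q_v)$.
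A walk from $u$ makes a first step with probability $\ell/(\ell+1)$, and then
continues as a fresh walk. Thus, for every outcome $y$,
$$\Exp[\,\oq_v(y)\mid u\,]\;\leq\;(1+1/\ell)\cdot q_u(y).$$
In particular, the support of $q_u$ contains that of $\oq_v$. Summing over $y$
in the support of $q_u$, and using $\ln(1/q_u(y))\geq0$, we get
\begin{eqnarray*}
\Exp[\KL(\oq_v\|q_u)]
&=& \Exp\Big[\sum\nolimits_y\oq_v(y)\ln(1/q_u(y))\Big]-\Exp[H(q_v)]\\
&\leq& (1+1/\ell)\cdot\Exp[H(q_u)]-\Exp[H(q_v)]\\
&=& \Exp[H(q_u)]/\ell\;\;\leq\;\;\ln(2N)/\ell\;\;\leq\;\;\e^2/512.
\end{eqnarray*}
By Pinsker's inequality and Cauchy--Schwarz,
$\Exp[\|q_u-\oq_v\|_1]\leq\e/16$. Lastly,
$\|x_u+x_v\|_1\leq\|q_u-\oq_v\|_1$, because
$x_u(z)+x_v(z)=(q_u-\oq_v)(z,0)-(q_u-\oq_v)(z,1)$.
\end{techproof}

Now fix a coloring $\chi:V'\to\{\pm1\}$ that minimizes the total weight of the
monochromatic edges of $E'$, and let $B$ be the set of these edges.

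\begin{techclm}{\em(an optimal coloring cannot be improved):}\label{optimal:clm}
For every $h:V'\to\mathbb{R}$,
$$\sum_{\{u,v\}\in B}w(u,v)\cdot\max(|h(u)|,|h(v)|)
  \;\leq\;\sum_{\{u,v\}\in E'}w(u,v)\cdot|h(u)+h(v)|.$$
\end{techclm}
\begin{techproof}
For $t>0$, modify $\chi$ by giving each vertex $v$ with $|h(v)|>t$ the color
${\rm sign}(h(v))$. Let $F_t$ be the set of edges of $E'$ that touch such a
vertex, and $B_t$ be the set of edges of $F_t$ that are monochromatic after the
modification. Edges outside $F_t$ are unaffected, so the optimality of $\chi$
gives
$$w(B\cap F_t)\;\leq\;w(B_t).$$
We integrate this inequality over $t>0$. The integral of $w(B\cap F_t)$ is the
left-hand side of the claim. As for $w(B_t)$, consider an edge $\{u,v\}$, and
assume by symmetry that $h(u)\geq|h(v)|$. If $t\geq h(u)$, then this edge is
not in $F_t$. If $t<-h(v)$, then $u$ is colored $+1$ and $v$ is colored $-1$.
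Hence the edge is in $B_t$ only when $-h(v)\leq t<h(u)$, and this interval has
length $|h(u)+h(v)|$.
\end{techproof}

\paragraph{Putting the claims together.}
Suppose that $G$ is $\e$-far from being bipartite and that
$\lambda(\rho)\leq\e/2$. Let $d_B(v)\leq d$ be the number of edges of $B$ that
are incident to $v$, so that $w(B)=\sum_{v\in V'}\D_\rho(v)\,d_B(v)$.

Deleting $B$ and $E\setminus E'$ makes $G$ bipartite. Changes in the lists of
the light vertices contribute at most $\lambda(\rho)$ to the distance. A heavy
vertex $v$ loses only its $d_B(v)$ edges in $B$, and each loss changes at most
two entries of its list (move the last neighbor to the vacated position). Thus
$\e<\lambda(\rho)+2w(B)/d$, which gives $w(B)>d\e/4$.

On the other hand, apply Claim~\ref{optimal:clm} to the function
$v\mapsto x_v(z)$, for each $z\in V'$, and then use Claim~\ref{entropy:clm}:
\begin{eqnarray}
\sum_{v\in V'}\D_\rho(v)\,d_B(v)\cdot\|x_v\|_1
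&=& \sum_{z\in V'}\sum_{\{u,v\}\in B}
    \big(\D_\rho(u)\,|x_u(z)|+\D_\rho(v)\,|x_v(z)|\big)\nonumber\\
&\leq& \sum_{z\in V'}\sum_{\{u,v\}\in B}
    w(u,v)\cdot\max(|x_u(z)|,|x_v(z)|)\nonumber\\
&\leq& \sum_{\{u,v\}\in E'}w(u,v)\cdot\|x_u+x_v\|_1
    \;\;\leq\;\;\frac{d\e}{16}.\label{chain:eq}
\end{eqnarray}
Let $R=\{v\in V':\|x_v\|_1\leq1/2\}$. By Eq.~\eqref{chain:eq}, the vertices
outside $R$ contribute at most $d\e/8$ to the sum
$w(B)=\sum_v\D_\rho(v)\,d_B(v)$. The vertices in $R$ contribute at most
$d\cdot\D(R)$. Since $w(B)>d\e/4$, it follows that $\D(R)>\e/8$.

By Claim~\ref{birthday:clm}, each trial rejects with probability at least
$\e/80$. So Algorithm~\ref{core:alg} accepts with probability at most
$e^{-2}<0.14$, and Theorem~\ref{core:thm} follows. \hfill$\blacksquare$

\subsection{Finding the threshold}\label{threshold:sec}
We now derive Theorem~\ref{main:thm}. The tester proceeds in rounds
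$j=1,2,\ldots$. In round $j$ it draws and evaluates $k_j=\ceil{96j/\e^2}$
samples of $\D$. Let $J$ be the first round $j$ in which at most a $3\e/8$
fraction of the samples have $\D$-value below $2^{-j}$. After this round, the
tester runs Algorithm~\ref{core:alg} with $\rho=2^{-J}$ and returns its
verdict.

Hoeffding's inequality~\cite{H} asserts that the average of $k$ independent
$0$--$1$ variables exceeds its expectation by $\gamma$ or more with probability
at most $e^{-2k\gamma^2}$, and likewise for deviations in the other direction.
For $k=k_j$ and $\gamma=\e/8$, this bound is at most $e^{-3j}$. Hence:
\begin{enumerate}
\item If $\lambda(2^{-j})>\e/2$, then $\Pr[J=j]\leq e^{-3j}$.
\item If $\lambda(2^{-j})\leq\e/4$, then $\Pr[J>j]\leq e^{-3j}$.
\end{enumerate}

\paragraph{Running time.}
By the definition of $n$, some set of at most $n$ vertices has probability at
least $1-\e/5$, and so $\lambda(\rho)\leq\e/5+n\rho$. Therefore Item~2 applies
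to every $j\geq j^*$, where $j^*=\ceil{\log_2(20n/\e)}$. In particular, $J$ is
finite with probability~$1$. Given $J$, the rounds take time $O(J^2/\e^2)$ and
Algorithm~\ref{core:alg} takes expected time $O(\e^{-3}J2^{J/2})$, which
dominates. The time bound of Theorem~\ref{main:thm} follows from
$$\Exp\big[J2^{J/2}\big]
  \;\leq\;j^*2^{j^*/2}+\sum_{j\geq j^*}e^{-3j}\cdot(j+1)2^{(j+1)/2}
  \;=\;O\big({\sqrt{n/\e}}\cdot\log(2n/\e)\big).$$

\paragraph{Correctness.}
A bipartite graph is accepted whatever the value of $J$. By Item~1, the
probability that $\lambda(2^{-J})>\e/2$ is at most $\sum_{j\geq1}e^{-3j}<0.06$.
So, by Theorem~\ref{core:thm}, a graph that is $\e$-far from being bipartite is
rejected with probability at least $0.86-0.06>2/3$. This establishes
Theorem~\ref{main:thm}. \hfill$\blacksquare$

\end{document}
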